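# Boundaries of positive holomorphic chains without a push-out hypothesis, and the projective linking and hull conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson characterized the boundaries of positive holomorphic chains by a linking inequality, assuming that each boundary component can be "pushed out" at some point. We remove this assumption in all dimensions. We also settle, for real analytic curves, their conjecture that on a projective manifold it suffices to test the inequality on quasi-plurisubharmonic functions. The conjecture is true if no component lies on an algebraic curve, and otherwise needs exactly one additional homological condition. Along the way we prove their conjecture that the projective hull of a real analytic curve is analytic.

## 1. Introduction

We put $d^c=\frac i2(\bar\partial-\partial)$, $\langle dT,\alpha\rangle=\langle T,d\alpha\rangle$ and $\langle dd^cT,u\rangle=\langle T,dd^cu\rangle$. For currents, "positive" means weakly positive. On a Hermitian manifold $(X,\omega)$, a positive current $T$ of bidimension $(p,p)$ has trace measure $\|T\|=T\wedge\omega^p/p!$ and total mass $\mathbf M(T)$.

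### Known results

A *scarred $(2p-1)$-cycle of class $C^1$* is a closed current $\Gamma=\sum n_k[\Gamma_k]$ of locally finite mass. Here $n_k\in\mathbb Z_{>0}$, and the $\Gamma_k$ are the components of an oriented $C^1$ submanifold, properly embedded in the complement of a closed $\mathcal H^{2p-1}$-null set (the scar). Consider the condition

$$\int_\Gamma\alpha\ge-\Lambda\quad\text{for all real test forms $\alpha$ with $(d\alpha)^{p,p}+\omega^p/p!$ strongly positive.}\tag{$L_\Lambda$}$$

The main theorem of Harvey and Lawson [HL1, Theorem 2.4] says that $\Gamma$ bounds a positive holomorphic $p$-chain of mass at most $\Lambda$ if and only if $(L_\Lambda)$ holds. It assumes that each $\Gamma_k$ can be *pushed out*: near some point, $-\Gamma_k$ already bounds a complex manifold. They weaken this to the assumption that $\Gamma_k$ is "residual" somewhere, and ask which submanifolds are residual [HL1, Theorem 5.4, Question 5.6].

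For curves in projective manifolds they conjecture ([HL1, Remark 1.4], [HL3]) that $(L_\Lambda)$ can be replaced by

$$\int_\Gamma d^cu\ge-\Lambda\quad\text{for all $u\in C^\infty(X)$ with $dd^cu+\omega\ge0$.}\tag{$P_\Lambda$}$$

In $\mathbb P^n$ this is a lower bound on the normalized linking numbers of $\Gamma$ with algebraic hypersurfaces.

The *projective hull* $\hat\gamma$ of a compact set $\gamma\subset\mathbb P^n$ is the set of $x$ for which there is $C_x$ with $\|P(x)\|\le C_x^d\sup_\gamma\|P\|$ for all $d$ and all $P\in H^0(\mathbb P^n,\mathcal O(d))$ [HL2]. The set $\gamma$ is *stable* if $C_x$ can be chosen bounded on $\hat\gamma$.

The linking conjecture is treated in [HL3] for stable real analytic curves. For such curves, Harvey, Lawson and Wermer [HLW] proved that $\hat\gamma\setminus\gamma$ is analytic. Stability and analyticity for all real analytic curves are Conjecture A of [HL3] and Conjecture 1.1 of [HLW]. Further conditional results are in [We] and [ACLR]. I know of no earlier result removing the push-out (or residuality) hypothesis or the stability hypothesis.

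### New results

**Theorem A.** *Let $\Gamma$ be any scarred $(2p-1)$-cycle of class $C^1$ in a Hermitian manifold.*

1. *If $\Gamma=dT$ with $T$ positive of bidimension $(p,p)$, then $\Gamma=dV$ for a positive holomorphic $p$-chain $V$ with $T-V\ge0$.*
2. *$\Gamma$ bounds a positive holomorphic $p$-chain of mass at most $\Lambda$ if and only if $(L_\Lambda)$ holds.*

The proof shows that every $C^1$ submanifold of dimension $2p-1$ is residual. Theorems 1.1, 1.6, 1.9 and 1.11 of [HL1] use real analytic points only to obtain statement 1. So that hypothesis can be deleted from all of them, including the relative Hodge theorem.

**Theorem B.** *Let $X$ be a projective manifold with a Hermitian metric. Let $\Gamma=\sum n_j[\gamma_j]$ be a finite integer combination of disjoint, oriented, real analytic simple closed curves. Write $\Gamma=\Gamma^{\rm alg}+\Gamma^{\rm tr}$, where $\Gamma^{\rm alg}$ consists of the components lying on algebraic curves.*

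1. *$\Gamma$ bounds a positive holomorphic 1-chain of mass at most $\Lambda$ if and only if $(P_\Lambda)$ holds and $\Gamma^{\rm alg}$ is null-homologous in the normalization of its Zariski closure.*
2. *$(P_\Lambda)$ holds for some $\Lambda$ if and only if $\Gamma^{\rm tr}$ bounds a positive holomorphic 1-chain.*

**Theorem C.** *Let $\gamma\subset\mathbb P^n$ be a finite disjoint union of real analytic simple closed curves. Then $\gamma$ is stable, and $\hat\gamma\setminus\gamma$ is empty or a one-dimensional analytic subset of $\mathbb P^n\setminus\gamma$ of finite area.*

Theorem C can fail if real analyticity fails at a single point [LW]. The homological condition in Theorem B cannot be dropped, as the following example shows.

**Example.** Let $C\cong\mathbb C/(\mathbb Z+i\mathbb Z)$ be a plane cubic with coordinate $s+it$, $0\le t<1$, and let $\Gamma=\{t=0\}$. Integration by parts gives $\int_\Gamma d^cu=\int_C(1-t)\,dd^cu$. So $(P_\Lambda)$ holds in $\mathbb P^2$ with $\Lambda=\int_C\omega$.

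Suppose $\Gamma=dV$ for a positive holomorphic chain $V$. Adding a collar in $C$ makes $V$ closed near $\Gamma$. The restriction of a closed positive current to an analytic set is closed, so $d(1_CV)=\Gamma$. But $C\setminus\Gamma$ is connected, so $1_CV$ is a constant multiple of $[C]$, a contradiction.

This curve is stable, so Theorem 6.1 of the arXiv version of [HL3] needs the same correction.

### Tools and credit

We use standard facts on currents [De], [Fe], and the following theorems.

* **Siu** [Siu]. The Lelong upper level sets of a closed positive current are analytic. A closed positive current of bidimension $(p,p)$ equals $\sum c_j[V_j]+R$, with $c_j>0$, $R\ge0$, and $R$ having Lelong number zero $\|R\|$-a.e.
* **Bishop** [Bi]. An analytic curve of finite area in the complement of an analytic set has analytic closure.
* **Dahlberg** [Da]. On a bounded Lipschitz domain, harmonic measure and surface measure have the same null sets.
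* **Harvey–Lawson** [HL1, Theorem 2.6]. $(L_\Lambda)$ holds if and only if $\Gamma=dT$ with $T\ge0$ and $\mathbf M(T)\le\Lambda$.
* **Harvey–Lawson** [HL1, Proposition 5.5]. If a scarred cycle bounds $S=\sum c_j[V_j]$ with real $c_j>0$, then it bounds a positive integral holomorphic chain $V\le S$.

Section 3 is inspired by the energy of Fornæss–Sibony [FS] and the tensor squares of Dinh–Nguyên–Sibony [DNS]. Siu's theorem was recently extended to positive $dd^c$-closed currents on compact Kähler manifolds [DNN], but our currents are not $dd^c$-closed. Lemma 3.1(c) is a form of Bassanelli's cut-off theorem [Ba]. The duality arguments follow [HL2], [HL3]. The auxiliary polynomials of Lemma 4.3 are Bishop's, as used in [HLW].

## 2. Proof of Theorem A

**Proposition 2.1.** *Let $M$ be an oriented $C^1$ submanifold of dimension $2p-1$ through $0\in\mathbb C^n$, with $p<n$. Let $R$ be positive of bidimension $(p,p)$ near $0$, with $dR=c[M]$. If the Lelong number of $R$ vanishes $\|R\|$-a.e. off $M$, then $c=0$.*

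*Proof.* We show that generic slices of $R$ have no atoms, whereas a boundary would force atoms.

**Step 1: generic slices.** Take unitary coordinates $(z,w)\in\mathbb C^p\times\mathbb C^{n-p}$. Put $\pi(z,w)=z$ and $\lambda=R\wedge\prod_l\frac i2dz_l\wedge d\bar z_l$. For a test function $\varphi$, the current $\pi_*(\varphi R)$ is normal of top dimension, hence a BV function. So $\lambda=\int\mu_z\,dz$ for positive measures $\mu_z$ on the fibres, and $z\mapsto\mu_z(\varphi)$ is BV.

Let $R^\varepsilon$ be a sequence of radial mollifications of $R$. By Lebesgue differentiation, their slices converge weakly to $\mu_z$ for a.e. $z$. For a complex $(n-p)$-plane $E$ and $x\notin M$, put
$$A(E,x)=\lim_{s\to0}\ \liminf_{\varepsilon\to0}\int_{(x+E)\cap B(x,s)}R^\varepsilon .$$
By the Crofton and Lelong–Jensen formulas, the average over $E$ of this integral is the normalized mass ratio of $R^\varepsilon$ on $B(x,s)$. By Fatou's lemma, $\int A(E,x)\,dE$ is at most the Lelong number of $R$ at $x$.

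Hence, for a.e. $E$, we have $A(E,\cdot)=0$ $\|R\|$-a.e. off $M$. For $E=\ker\pi$ we have $\mu_{\pi(x)}(\{x\})\le A(E,x)$, and $\lambda\ll\|R\|$. We can therefore choose $\pi$ injective on $T_0M$ and such that *$\mu_z$ has no atoms for a.e. $z$.*

Restrict to a small product $U\times B$ on which $R$ has finite mass, where $B=\{|w|<b\}$ and $b\le1/10$. We may assume that $M$ is the graph of a map $\eta:M'\to\{|w|<b/2\}$, where $M'$ is a nearly flat $C^1$ real hypersurface dividing $U$ into two sides. Let $\tau=\pi_*\|R\|$, a finite measure on $U$.

**Step 2: boundary values.** For each $j$, the current $R\wedge\prod_{l\ne j}\frac i2dz_l\wedge d\bar z_l$ is positive of bidimension $(1,1)$. It has components only in the variables $(z_j,w)$, and its coefficient matrix is
$$\begin{pmatrix}\lambda&a^*\\ a&H\end{pmatrix}\ge0 .$$
Off $M$, closedness gives
$$\partial_{z_j}\lambda+\sum_\alpha\partial_{w_\alpha}a^\alpha=0,\qquad \partial_{\bar z_j}a^\alpha+\sum_\beta\partial_{\bar w_\beta}H^{\alpha\bar\beta}=0.\tag{2.1}$$

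For $0\le\varphi\in C_c^\infty(B)$, the boundary of $\pi_*(\varphi R)$ is $c\,(\varphi\circ\eta)[M']\pm\pi_*(d\varphi\wedge R)$. The last term involves only the measures $a$ and $\bar a$. These are absolutely continuous with respect to $\lambda$, so this term has no mass on $M'$.

Thus $\mu_z(\varphi)\ge 0$ jumps by $|c|\,\varphi\circ\eta$ across $M'$. On one side $U^+$, independent of $\varphi$, its trace satisfies
$$\mu^+_\zeta(\varphi)\ge|c|\,\varphi(\eta(\zeta))\quad\text{for a.e. }\zeta\in M'.\tag{2.2}$$

**Step 3: a differential inequality.** Fix $0\le\chi\in C_c^\infty(B)$ equal to $1$ near $\{|w|\le b/2\}$. Then $|\nabla\chi|^2\le C\chi$. For $0<r<1/10$ put
$$\kappa(v)=\left(\frac{\log(|v|^2+r^2)}{\log r^2}\right)^{1/2},\qquad K(w,w')=\chi(w)\chi(w')\kappa(w-w'),$$
$$f_r(z)=\Big(\iint K\,d\mu_z\,d\mu_z\Big)^{1/2}.$$
We claim that, with $C$ independent of $r$,
$$\Delta f_r\le C\tau\quad\text{on }U^+.\tag{2.3}$$

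Since $-\kappa^2$ is plurisubharmonic, the Levi form satisfies $\mathcal L\kappa\le-|\partial\kappa|^2/\kappa$. Completing the square and using $|\nabla\chi|^2\le C\chi$ gives
$$\mathcal LK(\xi,\xi')\le C\kappa(w-w')\big(\chi(w')|\xi|^2+\chi(w)|\xi'|^2\big).\tag{2.4}$$
For points of $B$ we have $\kappa\le1$ and $\sqrt2\,\kappa(w_1-w_2)\ge\min_i\kappa(w_i-w)$. Hence
$$\Big(\int\kappa(w-w')\chi(w')\,d\mu_z(w')\Big)^2\le\sqrt2\,f_r(z)^2.\tag{2.5}$$

Suppose first that $R$ is smooth, and let primes denote evaluation at $(z,w')$. By (2.1) and integration by parts, $\partial_{z_j}\partial_{\bar z_j}f_r^2$ is the integral over $(w,w')$ of $\mathcal LK$ paired with
$$\begin{pmatrix}\lambda'H&a\,a'^*\\ a'a^*&\lambda H'\end{pmatrix}.$$
This matrix is positive semidefinite because $\lambda H\ge aa^*$. By (2.4) and (2.5), $\Delta f_r^2\le Cf_r\tau$. So $\Delta\sqrt{f_r^2+\delta}\le C\tau$ for every $\delta>0$.

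In general, apply this to $R^\varepsilon$. The corresponding functions converge a.e. to $f_r$. They are dominated by $\mu^\varepsilon_z(\chi)$, which converges in $L^1_{\rm loc}$. This proves (2.3).

**Step 4: conclusion.** Let $\Omega$ be the intersection of $U^+$ with a small ball centred at $0$. Let $G$ be its Green operator, and let $h>0$ be the harmonic measure of $M'\cap\partial\Omega$, as a function on $\Omega$. Let $e$ be the unit normal at $0$ pointing into $U^+$. Fix a mollifier $\varrho$ supported in $B(0,1/2)$, and write
$$f^t(z)=\int f(z+te+tv)\varrho(v)\,dv .$$
For small $t$, the function $f_r^t$ is smooth on $\overline\Omega$ and satisfies $\Delta f_r^t\le C\tau^t$.

If $0\le\varphi\le\chi$ and $\operatorname{supp}\varphi$ has diameter at most $r$, then $f_r(z)\ge\frac12\mu_z(\varphi)$. For finitely many such $\varphi$, the sets $\{\varphi=1\}$ cover $\{|w|\le b/2\}$. By (2.2) and the BV trace theorem, $\liminf_{t\to0}f_r^t\ge|c|/2$ a.e. on $M'\cap\partial\Omega$. By Dahlberg's theorem this also holds a.e. for harmonic measure.

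Apply the Riesz representation to $f_r^t$, integrate against $0\le\phi\in C_c^\infty(\Omega)$, and let $t\to0$. Use Fatou's lemma on the boundary term. For the Green term, $G\phi$ extended by zero is continuous, so $\int G\phi\,d\tau^t\to\int G\phi\,d\tau$. We obtain
$$f_r+C\,G\tau\ge\tfrac12|c|\,h\quad\text{a.e. on }\Omega .$$
As $r\to0$, $\kappa$ tends boundedly to $1_{\{0\}}$. So $f_r\to0$ a.e., by Step 1. A Green potential has no positive harmonic minorant, and therefore $c=0$. ∎

*Proof of Theorem A.* The current $T$ is locally normal, so it does not charge the $\mathcal H^{2p}$-null set $\operatorname{supp}\Gamma$. Off this set, take Siu's decomposition $T=S+R$, and extend both terms by zero. If $p=\dim X$, then $R=0$.

Otherwise, $R$ is locally a limit in mass of normal currents, namely its cut-offs. So $dR$ is a closed, locally flat current supported in $\operatorname{supp}\Gamma$. By the constancy theorem [Fe, 4.1.31], it is a constant multiple of $[\Gamma_k]$ near each point of $\Gamma_k$. These constants vanish by Proposition 2.1. Then $dR$ is supported in the scar, so $dR=0$ by [Fe, 4.1.20].

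Thus $dS=\Gamma$. The two quoted results of [HL1] now give both statements. ∎

## 3. Producing a closed current

From now on, positive currents have bidimension $(1,1)$, and $\omega=dd^c\log|x|^2$ on $\mathbb P^n$. A positive current $T$ is represented by a positive measure on the unit $(1,0)$-vectors $\xi$, which we also call $T$. Thus $\langle T,dd^cu\rangle=\int u_{\xi\bar\xi}\,dT$, and we write $u_\xi=\partial u(\xi)$. Throughout, $L=\log(1/r)$ and $r\to0$.

**Lemma 3.1.** *Let $T\ge0$ on an open subset of $\mathbb C^n$, and suppose $F=dd^cT$ is a measure. Let $Z=\{f=0\}$, where $f$ is a holomorphic map to $\mathbb C^N$.*

(a) *For smooth plurisubharmonic $v\ge0$ and a real test function $\phi$,*
$$\int\phi^2\big(|v_\xi|^2+2vv_{\xi\bar\xi}\big)\,dT\le C_{\phi,T}\sup_{\operatorname{supp}\phi}v^2 .$$

(b) *$f_\xi=0$ $T$-a.e. over $Z$, and $e_r:=|f_\xi|\big/\big(L\sqrt{|f|^2+r}\big)\to0$ in $L^1_{\rm loc}(T)$.*

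(c) *$dd^c(1_ZT)\ge1_ZF$.*

*In particular, $T$ does not charge points. If $Z$ is a smooth curve, then $1_ZT=h[Z]$ with $h\in L^1_{\rm loc}(Z)$.*

*Proof.* For (a), expand $\int(\phi^2v^2)_{\xi\bar\xi}\,dT=\int\phi^2v^2\,dF$ and absorb the cross term.

For (b), put $\ell=\log(1+|f|^2/r)$. Then $|\ell_\xi|^2+\ell_{\xi\bar\xi}=L^2e_r^2$. By (a) with $v=1+\ell$, the functions $e_r$ are bounded in $L^2_{\rm loc}(T)$. This forces $f_\xi=0$ a.e. over $Z$. So $e_r\to0$ a.e., and hence in $L^1_{\rm loc}$.

For (c), the functions $\chi=1-\ell/L$ tend locally boundedly to $1_Z$. They satisfy $|\chi_\xi|\le e_r$ and $\chi_{\xi\bar\xi}\le0$. So for $\phi\ge0$ we get $\int\phi\chi\,dF\le\int\chi\phi_{\xi\bar\xi}\,dT+o(1)$.

The statement about points follows from (b). If $Z$ is a smooth curve, then by (b) $1_ZT$ is tangent to $Z$, so it is given by a measure on $Z$. By (c) its Laplacian is a measure, so it is an $L^1_{\rm loc}$ function. ∎

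**Proposition 3.2.** *Let $W\subset\mathbb P^n$ be a locally closed smooth complex curve, and $D\subset W$ a compact smoothly bounded region, possibly empty. Let $T\ge0$ on $\mathbb P^n$ satisfy the following conditions:*

* *$1_WT=h[W]$ with $h$ smooth;*
* *$dd^ch$ is supported in $D$, and $dd^cT=dd^ch\wedge[W]$;*
* *the normal derivative of $h$ vanishes on $\partial D$.*

*Then there is a bounded Borel function $\nu\ge0$, with $\nu\ge\pi h$ on $W$, such that $\nu T$ is closed on $\mathbb P^n\setminus D$.*

*Proof.* Put $F=dd^cT$ and $R=T\otimes T$. The current $R$ is positive on $\mathbb P^n\times\mathbb P^n$.

**Step 1: the kernel.** Let $p=(p_a)$ be the embedding that sends $x\in\mathbb P^n$ to the orthogonal projector onto $x$, written in real orthonormal coordinates on Hermitian matrices. Put
$$k(x,y)=\sum_ap_a(x)p_a(y)=\frac{|\langle x,y\rangle|^2}{|x|^2|y|^2},\qquad q=1-k=\frac{|x\wedge y|^2}{|x|^2|y|^2}.$$
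At the centre of a standard affine chart, $q$ equals $|x-y|^2$ to second order. Hence $q\asymp\operatorname{dist}^2$, $dd^c_yq=\omega_y+O(\operatorname{dist})$, and $\sum_a|\partial p_a(\xi)|^2=1$ for unit $\xi$. Set
$$\psi=\frac1{q+r},\quad\rho_r=\log(q+r),\quad\Theta=dd^cq,\quad\varpi=\omega_x+\omega_y,$$
$$\Omega_r=dd^c\rho_r+\varpi,\qquad\Xi_r=i\partial\rho_r\wedge\bar\partial\rho_r .$$
Then
$$\psi\Theta=dd^c\rho_r+\Xi_r,\quad\bar\partial(\psi\Theta)=-dd^c\rho_r\wedge\bar\partial\rho_r,\quad dd^c(\psi\Theta)=-(dd^c\rho_r)^2.\tag{3.1}$$

Off the diagonal, $\Omega_0=dd^c\log|x\wedge y|^2\ge0$. With $\lambda_s=q/(q+s)$ we have
$$\Xi_s=\lambda_s^2\,\Xi_0,\qquad\Omega_s=\lambda_s\Omega_0+(1-\lambda_s)\varpi+\lambda_s(1-\lambda_s)\Xi_0\ge0 .$$
Moreover $\Xi_0^2=0$, $s\,\partial_s\lambda_s=-\lambda_s(1-\lambda_s)$, and $\lambda_1\le\frac34\lambda_r$ for $r\le\frac12$. Integrate the inequalities $\Omega_s\ge\lambda_s(1-\lambda_s)\Xi_0$ and $\Omega_s^2\ge2\lambda_s^2(1-\lambda_s)\Xi_0\wedge\Omega_0$ against $ds/s$. This gives
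$$\Xi_r\le4\int_r^1\Omega_s\frac{ds}s,\qquad\Xi_r\wedge\Omega_r\le\Xi_r\wedge\varpi+4\int_r^1\Omega_s^2\frac{ds}s.\tag{3.2}$$

Since $F$ has bounded density on $W$,
$$\langle T,\Omega_s(x,\cdot)\rangle=\int\rho_s(x,\cdot)\,dF+\mathbf M(T)\le C$$
uniformly in $x$ and $s\in(0,1]$. By (3.1) and (3.2), the functions
$$\nu_r(x)=L^{-1}\langle T,\psi(x,\cdot)\,dd_y^cq(x,\cdot)\rangle$$
are uniformly bounded. We also obtain
$$\int\psi(x,\cdot)\,d\|T\|\le2L\nu_r(x)+C\le CL,\quad\langle R,\Omega_r\wedge\varpi\rangle\le C,\quad\langle R,\Xi_r\wedge\varpi\rangle\le CL.\tag{3.3}$$
Let $\nu$ be a weak-$*$ limit of a sequence of the $\nu_r$ in $L^\infty(\|T\|)$. By (3.3), $\nu\ge0$.

**Step 2: potentials of forms on $W$.** For a test 2-form $\eta$ on $W$, put $U_r(x)=L^{-1}\int_W\psi(x,\cdot)\eta$. We claim that, for smooth $(1,0)$-forms $\alpha$,
$$U_r\to2\pi\frac\eta\omega1_W\ \text{ boundedly},\qquad\langle T,d(U_r\alpha)\rangle\to-2\pi\int_W\frac\eta\omega\,\bar\partial h\wedge\alpha.\tag{3.4}$$

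By a partition of unity, we may assume that $\eta$ has small support and work near it, where $W=\{f=0\}$ for a holomorphic submersion $f$. The Morse lemma with parameters gives $q(x,y)=\delta(x)+|t|^2$ for $y\in W$. Here $t=t(x,y)\in\mathbb R^2$ is a coordinate on $W$, and $\delta\asymp|f|^2$ is smooth. So, with $s=\delta(x)+r$ and a smooth $g$ compactly supported in $t$,
$$LU_r(x)=\int\frac{g(x,t)}{s+|t|^2}\,dt=-\pi g(x,0)\log s+E(x,s).$$
On $W$ we have $g(x,0)=2\eta/\omega$.

Averaging $g$ over circles shows that $E$ and $\nabla_xE$ are bounded, and that $|\partial_sE|\le C(1+|\log s|)$. Since $|\nabla\delta|\le C\sqrt s$, the function $E(x,\delta(x)+r)$ is bounded in $C^1$. Finally, $-L^{-1}\log s\to1_W$ boundedly, and $L^{-1}|(\log s)_\xi|\le Ce_r+C/L$. Lemma 3.1(b) and integration by parts on $W$ now give (3.4).

By (3.3), (3.4) and Fatou's lemma, $\nu\ge\pi h$ on $W$, after a change on a $\|T\|$-null set. By Fubini's theorem, (3.4) and the condition on $\partial D$,
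$$\int\nu_r\,dF\to2\pi\int_Dh\,dd^ch=-2\pi\|\bar\partial h\|^2_{L^2(D)}.\tag{3.5}$$

**Step 3: the energy identity.** For distributions $f,g$ on $\mathbb P^n$, put $(f,g)_r=(f\otimes\bar g)(\psi)$. Since $\psi=\sum_{j\ge0}(1+r)^{-j-1}k^j$, this Hermitian form is positive semidefinite. Since $k\psi=(1+r)\psi-1$,
$$\sum_a\|p_af\|_r^2\le2\|f\|_r^2.\tag{3.6}$$
For a current $b$ acting on $(1,0)$-forms, put $b_a(\varphi)=b(\varphi\,\partial p_a)$ and $\|b\|_r^2=\sum_a\|b_a\|_r^2$. From now on, $b(\alpha)=\langle T,d\alpha\rangle$.

We evaluate $\langle R,dd^c(\psi\Theta)\rangle$ by splitting $\Theta$ into four parts. The $x\bar x$ and $y\bar y$ parts each contribute $L\int\nu_r\,dF$. The $x\bar y$ part is $-i\sum_a\partial p_a(x)\wedge\bar\partial p_a(y)$. For $(1,0)$-forms $\alpha,\alpha'$ we have
$$\big\langle R,dd^c\big(-i\alpha(x)\wedge\overline{\alpha'(y)}\big)\big\rangle=b(\alpha)\overline{b(\alpha')}.$$
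So this part contributes $\|b\|_r^2$, and by symmetry so does the $y\bar x$ part.

Put $Q_r=\langle R,\Omega_r^2\rangle\ge0$. From (3.1), (3.3) and (3.5) we get
$$Q_r+2\|b\|_r^2=4\pi L\|\bar\partial h\|^2_{L^2(D)}+o(L).$$

For a $(0,1)$ test form $\beta$ on the interior of $D$, let $b^\beta(\alpha)=-\int_W\beta\wedge\alpha$. Apply (3.4) to the forms $\overline{\beta\wedge\partial p_a}$ and use $\sum_a|\partial p_a(\xi)|^2=1$. This gives
$$L^{-1}(b,b^\beta)_r\to2\pi(\bar\partial h,\beta)_{L^2(D)},\qquad L^{-1}\|b^\beta\|_r^2\to2\pi\|\beta\|_{L^2(D)}^2 .$$
Therefore
$$Q_r+2\|b-b^\beta\|_r^2=4\pi L\|\bar\partial h-\beta\|^2_{L^2(D)}+o(L).\tag{3.7}$$
As $\beta$ is arbitrary, $Q_r=o(L)$. By (3.2) and (3.3),
$$\langle R,\Xi_r\wedge(\Omega_r+\varpi)\rangle=o(L^2).\tag{3.8}$$

**Step 4: closedness.** Let $\alpha=\sum_a\varphi_a(p)\,\partial p_a$ with polynomials $\varphi_a$. Such forms are $C^1$-dense in the smooth $(1,0)$-forms. Put $\Psi=\psi\Theta\wedge\alpha(x)$. By (3.1) and bidegree,
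$$L\langle\nu_rT,d\alpha\rangle=(b\otimes T+T\otimes b)(\Psi)+\langle R,(\Omega_r-\varpi)\wedge\bar\partial\rho_r\wedge\alpha\rangle .$$
The last term is $o(L)$. This follows from (3.3), (3.8) and the Cauchy–Schwarz inequality for the positive currents $R\wedge\Omega_r$ and $R\wedge\varpi$.

In the first term write $b=b'+b^\beta$. The contribution of $b'$ is a finite sum of terms $(\varphi(p)b'_a,\,T\wedge\theta)_r$, with fixed polynomials $\varphi$ and fixed smooth $(1,1)$-forms $\theta$. By (3.6) and (3.3), it is at most $C_\alpha\|b'\|_r\sqrt L$ in modulus.

The contribution of $b^\beta$ is at most $CL\|\beta\|_{L^1}\sup_D|\alpha|+o(L)$ in modulus. This uses (3.3) and the boundedness of $\psi$ away from the diagonal.

Divide by $L$ and let $r\to0$. Then let $\beta\to\bar\partial h$ in $L^2(D)$. By (3.7),
$$|\langle\nu T,d\alpha\rangle|\le C\sup_D|\alpha| .$$
By density this holds for all smooth $(1,0)$-forms. Since $\nu T$ is real, it is closed off $D$. ∎

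## 4. Currents carried by the projective hull

Let $\gamma=\gamma_1\cup\dots\cup\gamma_l$ be as in Theorem C. We may assume $n\ge2$, since a linear embedding does not change the hull. A generic hyperplane misses $\gamma$, so we may also assume $\gamma\subset\mathbb C^n$.

Complexify parametrizations of the $\gamma_j$ having a large period $\ell$. This gives disjoint embedded annuli $\{\zeta\in\mathbb C/\ell\mathbb Z:|t|\le3\}$ in $\mathbb C^n$, where $t=\operatorname{Im}\zeta$ and $\gamma_j=\{t=0\}$. Let $W_j=\{|t|<2\}$ and $W=\bigcup W_j$. The two components of $W_j\setminus\gamma_j$ are its *sides*.

A function $u$ is *$\omega$-psh* if $dd^cu\ge-\omega$. Let $\mathcal U$ be the set of smooth $\omega$-psh functions $u\ge0$ vanishing near $\gamma$, and put $\Phi=\sup_{u\in\mathcal U}u$. Regularized maxima show that $\Phi$ is the pointwise limit of a sequence in $\mathcal U$. They also give
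$$u\le\max_\gamma u+\Phi\tag{4.1}$$
for smooth $\omega$-psh $u$. Likewise, $u=\frac1d\log\|P\|^2$ satisfies $u\le A+\Phi$ whenever $u\le A$ on $\gamma$.

By [HL3, Theorem 4.2], $x\in\hat\gamma$ if and only if $u(x)-\sup_\gamma u$ is bounded above over all $\omega$-psh $u$. Hence $\hat\gamma=\{\Phi<\infty\}$, and $\gamma$ is stable if $\Phi$ is bounded on $\hat\gamma$.

**Lemma 4.1.** *Let $\sigma$ be a probability measure with $\int\Phi\,d\sigma\le M<\infty$. Then $dd^cG=\mu-\sigma$ for some $G\ge0$ with $\mathbf M(G)\le M$ and some probability measure $\mu$ on $\gamma$.*

*Proof.* The set of all such $\mu-dd^cG$ is compact and convex. If it misses $\sigma$, the Hahn–Banach theorem gives a smooth $u$ with $\int u\,d\sigma>\max_\gamma u+MA$. Here $A\ge0$ is the least constant with $dd^cu\ge-A\omega$. If $A=0$, then $u$ is constant, which is impossible. If $A>0$, then $u/A$ contradicts (4.1). ∎

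**Lemma 4.2.** *Let $T\ge0$ on $\mathbb P^n$. Suppose that, off $\gamma$, $F=dd^cT$ is a finite nonpositive measure carried by $\hat\gamma$. Then $dd^c(1_{\hat\gamma}T)=dd^cT$.*

*Proof.* Let $u\in\mathcal U$. We have $\int u_{\xi\bar\xi}\,dT\le0$ and $u_{\xi\bar\xi}\ge-1$, so $\int|u_{\xi\bar\xi}|\,dT\le2\mathbf M(T)$.

Fix a smooth convex $\theta$ with $\theta(0)=0$, $0\le\theta'\le1$ and $\theta''>0$ on $[1,2]$. From $\langle T,dd^c\theta(u/M)\rangle\le0$ we get
$$\int_{\{M\le u\le2M\}}|u_\xi|^2\,dT\le CM .$$

Let $\chi=\kappa(u/M)$, where $\kappa$ is smooth, $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Then $\int(|\chi_\xi|^2+|\chi_{\xi\bar\xi}|)\,dT\le C/M$. So for smooth $\phi$,
$$\int\chi\phi_{\xi\bar\xi}\,dT=\int\chi\phi\,dF+O(M^{-1/2}),$$
uniformly in $u$. Let $u\to\Phi$ and then $M\to\infty$. We get $dd^c(1_{\{\Phi=\infty\}}T)=0$. ∎

The next lemma turns the inequality of Lemma 3.1(c) into an equality.

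**Lemma 4.3.** *Let $T\ge0$ on $\mathbb P^n$ be carried by $\hat\gamma$. Suppose $F=dd^cT$ is a measure that is nonpositive off $\gamma$, and write $1_WT=h[W]$. Suppose that near a point $a\in W$, $F$ is carried by $W$ and $F^-$ has a bounded potential on $W$. Then $dd^ch=F$ near $a$.*

*Proof.* We work in a small neighbourhood $U$ of $a$. By Lemma 3.1, $m=dd^ch-F$ is a positive measure on $W$, and $T_0=T-h[W]$ satisfies $dd^cT_0=-m$. Fix $\phi\in C_c^\infty(U)$ with $0\le\phi\le1$. We must show that $\int\phi\,dm=0$.

The sum of $h$ and a potential of $F^-$ is subharmonic and bounded below, and its Laplacian dominates $m$. So $m$ has locally bounded potentials. In particular, $m\in H^{-1}_{\rm loc}(W)$.

Choose a linear function $z$ on $\mathbb C^n$, and take $U$ to be a polydisc in which $W$ is a graph over the $z$-disc. For a second, independent linear function $w$, write $w=w_0(z)$ on $W\cap U$ and put $y=w-w_0(z)$. At any point of $U\setminus W$ we have $y\ne0$ for a.e. choice of $w$. So by Fubini's theorem we can arrange
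$$\|T_0\|(\{y=0\})=0.\tag{4.2}$$

**Auxiliary polynomials.** Let $d\ge N$ be large integers. The constants $c,C>0$ below do not depend on them.

By linear algebra there is a polynomial $P(z,w)$ of bidegree at most $(d,N)$ that vanishes to order $\lfloor dN/l\rfloor$ along each annulus at a fixed point of $\gamma_j$. Normalize its largest coefficient to have modulus $1$. Then $|P|\le C^d$ on the annuli $\{|t|\le3\}$. Comparison with their Green functions gives, for large $N$,
$$\tilde u:=\tfrac1d\log|P|^2-2\log(1+|x|^2)\le-3cN\quad\text{on }W.$$
Viewing $P$ as a section of $\mathcal O(2d)$, we get $dd^c\tilde u\ge-2\omega$ and $\tilde u\le-3cN+2\Phi$ on $\mathbb P^n$.

Let $u=\theta(\tilde u+2cN)$, where $\theta$ is smooth and convex with $\theta(s)=\max(s,0)$ for $|s|\ge1$. Then $u\ge0$ is smooth and vanishes near $W$, so $\int u_{\xi\bar\xi}\,dT\le0$. Also $u_{\xi\bar\xi}\ge-2$ everywhere, and $u_{\xi\bar\xi}=0$ outside $\{2\Phi\ge cN-1\}$. Therefore
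$$\int|u_{\xi\bar\xi}|\,dT\le\varepsilon_N:=4\|T\|(\{2\Phi\ge cN-1\}).\tag{4.3}$$
Since $T$ is carried by $\hat\gamma$, we have $\varepsilon_N\to0$. On $U$, for large $N$, we also have $\frac1d\log|P|^2\le u-cN$.

On $U$ write $P=\sum_{j=0}^Na_j(z)y^j$, and define
$$P_k=\sum_{j\ge k}a_jy^{j-k},\qquad b_k=\frac1d\log\Big(e^{-cNd}+\sum_{j<k}|a_j|^2\Big)\qquad(0\le k\le N+1).$$
The $b_k$ are subharmonic in $z$, and $-cN=b_0\le b_k\le C$.

By the normalization of $P$, its supremum on any fixed polydisc is at least $C^{-d}$. So the maximum of $b_{N+1}$ on a fixed smaller disc is at least $-C$. Since $m$ has bounded potentials, the Riesz representation gives
$$\int\phi\,b_{N+1}\,dm\ge-C.\tag{4.4}$$

Fix $N$. Along a subsequence $d\to\infty$, each $b_k$ converges in $L^1_{\rm loc}$ to a bounded subharmonic function $\beta_k$. Uniformly bounded subharmonic functions are bounded in $H^1_{\rm loc}$, so $\int\phi\,b_k\,dm\to\int\phi\,\beta_k\,dm$.

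**Claim.** For $0\le k\le N$, we have $\int\phi\,(\beta_{k+1}-\beta_k)\,dm\le\varepsilon_N$.

Take a smooth function $b(z)>\beta_k$. By Hartogs' lemma there is $\eta>0$ such that $b_k\le b-\eta$ near $\operatorname{supp}\phi$ for large $d$. Fix $\delta>0$. Since $y^kP_k=P-\sum_{j<k}a_jy^j$, on the part of this neighbourhood where $|y|\ge\delta$ we have
$$\tfrac1d\log|P_k|^2\le\max(u-cN,b_k)+o(1)\le u+b-\eta+o(1).$$

Let $v$ be the regularized maximum of $u$ and $\frac1d\log|P_k|^2-b$, with parameter $\eta/4$. Put $g=v-u\ge0$. For large $d$, $g$ vanishes where $|y|\ge\delta$. On $W$ we have $u=0$ and $P_k=a_k$, so $g\ge b_{k+1}-b-o(1)$ there.

The functions $u$ and $v$ are bounded, and their Levi forms are bounded below, by constants depending only on $N$ and $b$. By Lemma 3.1(a), $g_\xi$ is bounded in $L^2(T)$ on $\operatorname{supp}\phi$, independently of $d$ and $\delta$. Also $-g_{\xi\bar\xi}\le|u_{\xi\bar\xi}|+C_{N,b}$. By (4.3) and the Cauchy–Schwarz inequality,
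$$\int\phi g\,dm=-\int(\phi g)_{\xi\bar\xi}\,dT_0\le\varepsilon_N+C_{N,b}\,\|T_0\|(\{|y|\le\delta\})^{1/2}.$$
Let $d\to\infty$. Then let $\delta\to0$, using (4.2), and finally let $b\downarrow\beta_k$. This proves the claim.

Summing over $k$ and using (4.4), we get
$$cN\int\phi\,dm-C\le(N+1)\varepsilon_N .$$
Divide by $N$ and let $N\to\infty$. ∎

## 5. Proof of Theorem C

Call $G\ge0$ *admissible* if it is carried by $\hat\gamma$ and $dd^cG=\mu-\sigma$, where:

* $\mu$ is a probability measure on $\gamma$;
* $\sigma$ is either a Dirac mass at a point outside $\gamma$, or a probability measure with bounded density on the circles $\{|t|=1\}$.

Write $1_WG=g[W]$. By Lemma 4.3,
$$dd^cg=\mu-\sigma\quad\text{on $W$, away from the atom of $\sigma$ if there is one.}\tag{5.1}$$
Call a side *active* if some admissible current charges it. By (5.1), $\mu(\gamma_j)=0$ whenever $W_j$ has no active side.

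**Lemma 5.1.** *$\Phi$ is locally bounded on every active side $A$.*

*Proof.* Let an admissible $G$ charge $A$. By (5.1), $g$ is a nonzero, nonnegative superharmonic function on $A$. (A possible puncture is removable.) So $g$ is locally bounded below by positive constants. In particular, $\Phi<\infty$ a.e. on $A$.

For $u\in\mathcal U$,
$$\int_Ag\,(dd^cu+\omega)\le\langle G,dd^cu+\omega\rangle\le\mathbf M(G).$$
On a small disc in $A$, take a potential $\varphi\ge0$ of $\omega$. Then $u+\varphi$ is a nonnegative harmonic function minus a Green potential, and the latter is bounded in $L^1$ uniformly in $u$.

Suppose the harmonic parts were not locally bounded. Harnack's inequality would then give a sequence in $\mathcal U$ tending to $\infty$ in measure on a smaller disc. This contradicts $\Phi<\infty$ a.e. ∎

Call a set $J$ of indices *filled* if there is an analytic curve $Y\subset\mathbb P^n\setminus\gamma$ of finite area, possibly empty, with two properties:

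* the sides contained in $Y$ are exactly the active sides of the $W_j$ with $j\in J$;
* every irreducible component of $Y$ contains a side.

The empty set is filled. By Bishop's theorem, $Y'=\overline{Y\setminus W}$ is analytic near $\gamma$.

**Lemma 5.2.** *Let $J$ be filled by $Y$, and let $G$ be admissible with $\sigma(Y)=0$. Then $\mu(\gamma_j)=0$ for all $j\in J$.*

*Proof.* Off $\gamma$, Lemma 3.1(c) gives $dd^c(1_YG)\ge0$.

The current $G$ does not charge points, $\gamma$, or inactive sides. So near $\gamma_j$ we have $1_YG=1_ZG$, where $Z=Y'\cup W_j$ if $j\in J$, and $Z=Y'$ otherwise. Lemma 3.1(c) then gives
$$dd^c(1_YG)\ge\sum_{j\in J}1_{\gamma_j}\mu\quad\text{on }\mathbb P^n .$$
Test this inequality on the constant function $1$. ∎

**Lemma 5.3.** *A maximal filled set $J$ contains every $j$ for which $W_j$ has an active side.*

*Proof.* Let $Y$ fill $J$. Suppose the set $I$ of such indices outside $J$ is nonempty, and write $W_I$, $\gamma_I$ for the corresponding unions. Call $j\in I$ *one-sided* or *two-sided* according to its number of active sides. In the one-sided case, choose the coordinate so that the active side is $\{t>0\}$.

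We construct a current satisfying the Neumann condition of Proposition 3.2.

**A fixed point.** For a probability measure $\mu$ on $\gamma_I$, let $k_\mu\ge0$ be its Green potential in the annuli $\{|t|<1\}$, extended by zero. Then
$$dd^ck_\mu=\sigma^++\sigma^--\mu ,$$
where $\sigma^\pm$ are mirror-image measures with smooth densities on $\{t=\pm1\}$. Define $B\mu$ to be $\sigma^++\sigma^-$ on two-sided annuli and $2\sigma^+$ on one-sided annuli.

The map $B$ is affine and weakly continuous, and $B\mu$ is a probability measure. By Lemma 5.1, $\int\Phi\,d(B\mu)\le M$ with $M$ independent of $\mu$.

Assign to $\mu$ the set of probability measures $\mu'$ on $\gamma$ such that $\mu'-B\mu=dd^cG$ for some $G\ge0$ with $\mathbf M(G)\le M$. This correspondence has closed graph and convex values, which are nonempty by Lemma 4.1.

By Lemma 4.2, $G$ may be taken admissible. The curve $Y$ meets the sides of $W_I$ in a countable set, so $B\mu(Y)=0$. By (5.1) and Lemma 5.2, every such $\mu'$ is carried by $\gamma_I$.

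The Kakutani–Fan–Glicksberg fixed point theorem now gives $\mu$ on $\gamma_I$ and an admissible $G$ with $dd^cG=\mu-B\mu$.

**Reflection.** On two-sided annuli put $h=g+k_\mu$. This function is harmonic by (5.1).

On one-sided annuli, $g=0$ for $t<0$. Let $g^*$ be the reflection of $g$ in $\gamma_j$. By (5.1), the function $H=g+g^*+2k_\mu$ is harmonic, and it is even in $t$. Put $h=\chi(t)H$, where $\chi\ge0$ is smooth, equals $1$ for $t\ge-\frac14$, and vanishes for $t\le-\frac12$.

Let $D$ be the union of the regions $\{-1\le t\le0\}$ in the one-sided annuli. The function $h-g$ has compact support in $W_I$. So
$$T=G+(h-g)[W_I]$$
is positive and satisfies $dd^cT=dd^ch\wedge[W_I]$. All the hypotheses of Proposition 3.2 hold for $(T,W_I,D)$. We obtain a current $\nu T\le CT$ that is closed off $D$ and dominates $\pi h^2[W_I]$.

**New analytic curves.** Let $J'$ be the set of $j\in I$ with $h\not\equiv0$ on $W_j$. It is nonempty because $k_\mu\not\equiv0$. For $j\in J'$, $h$ is positive on $W_j$ in the two-sided case, and on $\{t>0\}$ in the one-sided case.

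By Siu's theorem and the identity theorem, this connected set lies in an irreducible analytic curve $Y_j\subset\mathbb P^n\setminus D$ with $[Y_j]\le CT$. So $Y_j$ has finite area, and it contains no open piece of $W$ that $T$ does not charge. By Bishop's theorem, applied at the points of $D\setminus\gamma$, the set $\overline{Y_j}\setminus\gamma$ is analytic in $\mathbb P^n\setminus\gamma$. It contains no inactive side, and no side with index in $I\setminus J'$.

Add these curves to $Y$, and discard the components that contain no side. The result fills $J\cup J'$, contradicting maximality. ∎

*Proof of Theorem C.* Let $Y$ fill a maximal filled set, and let $x\in\hat\gamma\setminus\gamma$. Lemmas 4.1 and 4.2 give an admissible $G$ with $\sigma=\delta_x$. If $x\notin Y$, then (5.1) and Lemmas 5.2 and 5.3 force $\mu=0$, which is absurd. Hence $\hat\gamma\subset\gamma\cup Y$.

Glue the normalization of $Y$ to $W$ along the active sides. Fill in the finitely many punctures corresponding to branches of $Y'$ at points of $\gamma$. This gives a Riemann surface $\Sigma\supset W$ with a generically injective holomorphic map to $\mathbb P^n$. Every component of $\Sigma$ contains some $W_j$. The complement in $\Sigma$ of the inactive sides is compact and maps onto $\gamma\cup Y$.

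Each irreducible component of $Y$ contains a side. It therefore corresponds to a relatively compact component of $\Sigma\setminus\gamma$ with nonempty boundary in $\gamma$. On that component, solve $dd^cv=-\omega$ with zero boundary values. The maximum principle gives $u\le v$ for all $u\in\mathcal U$.

There are finitely many components, so $\Phi$ is bounded on $\gamma\cup Y$. Thus $\hat\gamma=\gamma\cup Y$, and $\gamma$ is stable. ∎

## 6. Proof of Theorem B

Embed $X$ in $\mathbb P^n$, put $\gamma=\operatorname{supp}\Gamma$, and let $\Sigma$ be the surface just constructed. Let $\Sigma_c$ be the union of its compact components and $\Sigma_o$ the union of the others. A component is noncompact exactly when it contains an inactive side.

Compact components map onto algebraic curves. Conversely, suppose $\gamma_j$ lies on an irreducible algebraic curve. The maximum principle argument above puts that curve in $\hat\gamma$. Hence all sides lying on it are in $Y$, and so are active. The component of $\Sigma$ containing $\gamma_j$ is then compact.

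Thus $\Sigma_c$ is the normalization of the Zariski closure of $\Gamma^{\rm alg}$, and $\Gamma^{\rm tr}$ lies on $\Sigma_o$.

**Consequences of $(P_\Lambda)$.** Assume $(P_\Lambda)$. The separation argument of Lemma 4.1, carried out on $X$ with its given metric, yields $T\ge0$ on $X$ with
$$\mathbf M(T)\le\Lambda,\qquad\langle T,dd^cu\rangle=\int_\Gamma d^cu\quad\text{for all smooth }u.\tag{6.1}$$
Regard $T$ as a current on $\mathbb P^n$. By Lemma 4.2, we may assume that it is carried by $\hat\gamma=\gamma\cup Y$.

Orient the curves so that $n_j>0$. Let $W_j^-$ be the side whose boundary contains $-\gamma_j$. Near $\gamma_j$, the current $T+n_j[W_j^-]$ is positive and $dd^c$-closed. Off $\gamma$, so is $T$.

By Lemma 3.1, $T$ is the image of $h[\Sigma]$ for a function $h\ge0$ that vanishes on the inactive sides. Outside a finite set $E$, $h$ is harmonic off $\gamma$, and $h+n_j1_{W_j^-}$ is harmonic near $\gamma_j$. So $\partial h$ extends across $\gamma$ to a holomorphic 1-form on $\Sigma\setminus E$.

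On each component of $\Sigma_o$ this form vanishes on an inactive side, hence identically. There $h$ is locally constant off $\gamma$, jumps by $n_j$ across $\gamma_j$, and vanishes on an open set. So $h$ is integer valued on $\Sigma_o$. The image $V_o$ of $h[\Sigma_o]$ is then a positive holomorphic chain in $X$ with
$$dV_o=\Gamma^{\rm tr},\qquad V_o\le T.$$

**Statement 2.** One direction has just been proved.

For the converse, Hodge theory on $\Sigma_c$ writes $\Gamma^{\rm alg}$ as $d(h_1[\Sigma_c])$ plus a harmonic 1-form. The function $h_1$ is smooth apart from constant jumps across $\gamma$. Adding a constant makes $h_1\ge0$. Harmonic forms annihilate $d^cu$, so
$$\int_{\Gamma^{\rm alg}}d^cu=\int_{\Sigma_c}h_1\,dd^cu\ge-\int_{\Sigma_c}h_1\,\omega\quad\text{whenever }dd^cu\ge-\omega .$$
If $\Gamma^{\rm tr}=dV$ with $V\ge0$, then also $\int_{\Gamma^{\rm tr}}d^cu=\langle V,dd^cu\rangle\ge-\mathbf M(V)$. Adding the two inequalities gives $(P_\Lambda)$ for some $\Lambda$.

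**Statement 1.** Suppose $(P_\Lambda)$ holds and $\Gamma^{\rm alg}$ is null-homologous on $\Sigma_c$. Then $\Gamma^{\rm alg}=d(h_0[\Sigma_c])$, where $h_0$ is integer valued and locally constant off $\gamma$. Normalize $h_0$ to have minimum $0$ on each component of $\Sigma_c$.

The function $h-h_0$ is harmonic on $\Sigma_c\setminus E$ and bounded below, so it is constant on each component. Looking at the region where $h_0=0$ shows that these constants are nonnegative. Hence the sum of $V_o$ and the image of $h_0[\Sigma_c]$ is a positive holomorphic chain with boundary $\Gamma$. It is dominated by $T$, so its mass is at most $\Lambda$.

Conversely, suppose $\Gamma=dV$ for a positive holomorphic chain with $\mathbf M(V)\le\Lambda$. Then $V$ satisfies (6.1), so $(P_\Lambda)$ holds. Apply the preceding description to $T=1_{\hat\gamma}V$. Now $h$ is integer valued, hence locally constant off $\gamma$, with jumps $n_j$. So $\Gamma^{\rm alg}=d(h[\Sigma_c])$ is null-homologous on $\Sigma_c$. ∎

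Theorem B concerns real analytic curves, which is the setting of [HL3]. No claim is made here about projective linking for less regular curves or for $p>1$.

## References

Numbering in [HL1], [HL3] and [HLW] follows the arXiv versions.

* [ACLR] J. T. Anderson, J. A. Cima, N. Levenberg, T. J. Ransford, *Projective hulls and characterizations of meromorphic functions*, arXiv:1107.4345.
* [Ba] G. Bassanelli, *A cut-off theorem for plurisubharmonic currents*, Forum Math. 6 (1994).
* [Bi] E. Bishop, *Conditions for the analyticity of certain sets*, Michigan Math. J. 11 (1964), 289–304.
* [Da] B. Dahlberg, *Estimates of harmonic measure*, Arch. Rational Mech. Anal. 65 (1977).
* [De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, Chapters I and III.
* [DNN] T.-C. Dinh, D.-B. Nguyen, V.-A. Nguyên, *Siu's analyticity theorem for positive pluriharmonic currents*, arXiv:2606.29680.
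* [DNS] T.-C. Dinh, V.-A. Nguyên, N. Sibony, *Unique ergodicity for foliations on compact Kähler surfaces*, Duke Math. J. 171 (2022).
* [Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.
* [FS] J. E. Fornæss, N. Sibony, *Harmonic currents of finite energy and laminations*, Geom. Funct. Anal. 15 (2005).
* [HL1] F. R. Harvey, H. B. Lawson, *Boundaries of positive holomorphic chains and the relative Hodge question*, Astérisque 328 (2009), 207–221.
* [HL2] F. R. Harvey, H. B. Lawson, *Projective hulls and the projective Gelfand transformation*, Asian J. Math. 10 (2006); arXiv:math/0510286.
* [HL3] F. R. Harvey, H. B. Lawson, *Projective linking and boundaries of positive holomorphic chains in projective manifolds, Part I*, in *The Many Facets of Geometry*, Oxford, 2010; arXiv:math/0512379.
* [HLW] F. R. Harvey, H. B. Lawson, J. Wermer, *The projective hull of certain curves in $\mathbb C^2$*, Astérisque 322 (2008), 241–254.
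* [LW] H. B. Lawson, J. Wermer, *Analytic disks and the projective hull*, arXiv:0806.4776.
* [Siu] Y.-T. Siu, *Analyticity of sets associated to Lelong numbers and the extension of closed positive currents*, Invent. Math. 27 (1974), 53–156.
* [We] J. Wermer, *On a conjecture of Harvey and Lawson*, arXiv:0807.3583.
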